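\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Szeg\H{o} kernels, fixed point formulae,\\ and metrics with constant Bergman coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper studies the polarized K\"ahler manifolds on which the trace of a
Toeplitz operator depends, to all orders, only on the mean value of its symbol.
Such manifolds are expected to be locally homogeneous. We show that, in the
presence of a circle action, they obey two exact formulae known from the theory
of flag manifolds: Harish-Chandra's integral formula for characters and, when the
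fixed points are isolated, Weyl's dimension formula. We then use the first formula
to prove a rigidity theorem.

Let $M$ be a connected complex projective manifold of dimension $d\ge1$. Let $A$
be an ample line bundle on $M$, with a Hermitian metric $h$ of curvature
$-2i\omega$, where $\omega$ is K\"ahler. Write $\mu$ for the probability measure
proportional to $\omega^d$, and
$$\chi(s)=\int_M e^{s\,c_1(A)}\,\mathrm{Td}(M)\qquad(s\in\mathbb C)$$
for the Hilbert polynomial. If $\{\sigma_j\}$ is a basis of $H^0(M,A^{\otimes k})$,
orthonormal in $L^2(\mu)$, then $\rho_k=\sum_j|\sigma_j|^2$ is the level $k$
Szeg\H{o} kernel on the diagonal. The Toeplitz operator with symbol $f$ satisfies
$$\mathrm{trace}\big(T_f^{(k)}\big)=\int_M f\,\rho_k\,d\mu .$$
By \cite{cat}, \cite{z} there is an expansion $\rho_k\sim\sum_{j\ge0}a_j\,k^{d-j}$
in $\mathcal C^\infty(M)$. Its coefficients are curvature invariants, and $a_1$ is
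a positive multiple of the scalar curvature \cite{lu}.

\begin{defn}
The metric $h$ is \emph{asymptotically regular} if every $a_j$ is constant. Since
$\int_M\rho_k\,d\mu=\chi(k)$ for $k\gg0$, this means that
\begin{equation}\label{eqn:ar}
\rho_k=\chi(k)+O(k^{-\infty})\quad\text{in }\mathcal C^\infty(M).
\end{equation}
The metric is \emph{regular} if $\rho_k$ is constant for all $k\gg0$.
\end{defn}

Locally homogeneous metrics are asymptotically regular, and homogeneous metrics on
flag manifolds are regular. Regularity is the hypothesis underlying Berezin's
quantization \cite{be}, \cite{cgr}. Whether either condition forces local
homogeneity is an open problem; see \cite{alz}, \cite{lmz}, and, for the related
problem of the logarithmic term of the Szeg\H{o} kernel, \cite{lt}, \cite{exx}.
Rigidity is known near Hermitian symmetric metrics \cite{lt}, \cite{lpz}.
Homogeneity is known for metrics that are both Einstein and induced by a projective
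embedding, in dimension two \cite{cl}, in dimension three \cite{lee}, and in the
toric case (a theorem of Huang, see \cite[\S1.3]{lee}). Our three theorems assume
neither the Einstein equation nor an isometric projective embedding.

Our starting point is Paoletti's paper \cite{p}, where the Szeg\H{o} kernel is used
to recover the Lefschetz fixed point formula asymptotically. We reverse the
comparison: the fixed point formula is exact, so it constrains the Szeg\H{o}
kernel.

Let $\gamma_t$, $t\in\mathbb C^*$, be a holomorphic action on $(M,A)$, nontrivial on
$M$, such that $S^1$ preserves $h$. For an asymptotically regular metric the last
condition costs nothing. Indeed, the scalar curvature is constant, so the unitary
automorphisms form a maximal compact subgroup of the identity component of
$\mathrm{Aut}(M,A)$ \cite{cal}, and every compact torus can be conjugated into it.
We write $\gamma_{t,k}$ for the operator
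$\sigma\mapsto\gamma_t\circ\sigma\circ\gamma_t^{-1}$ on $H^0(M,A^{\otimes k})$, and
$H^0(M,A^{\otimes k})_\varpi$ for the subspace of weight $\varpi\in\mathbb Z$.

\begin{defn}
Let $F$ be a connected component of the fixed locus.
\begin{enumerate}
\item The integer $m_F$ is the weight of the action on $A|_F$.
\item The nonzero integers $w_{F,a}$ are the weights of the conormal bundle of $F$,
and the $x_{F,a}$ are the corresponding Chern roots. Thus a normal coordinate $z$
of weight $w$ satisfies $z\circ\gamma_t^{-1}=t^wz$.
\item For $s\in\mathbb C$ and $t>0$, $t\neq1$, we set
$$
R_F(s,t)=\int_F\frac{e^{s\,c_1(A)}\,\mathrm{Td}(F)}
{\prod_a\big(1-t^{w_{F,a}}e^{x_{F,a}}\big)},\qquad
\mathcal L(s,t)=\sum_F t^{s\,m_F}\,R_F(s,t).
$$
\end{enumerate}
\end{defn}

Each $R_F$ is polynomial in $s$ and rational in $t$, with poles only at roots of
unity. The holomorphic Lefschetz formula \cite{as} says that
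\begin{equation}\label{eqn:lefschetz}
\mathcal L(k,t)=\mathrm{trace}(\gamma_{t,k})\qquad(k\in\mathbb N,\ k\gg0).
\end{equation}

\begin{defn}
For $t>0$ and $p\in M$, choose a unit vector $x\in A_p^*$ and set
$$\varphi_t(p)=\log\big\|\gamma_{\sqrt t}^{-1}\,x\big\|^2,\qquad
\Phi=\partial_t\varphi_t\big|_{t=1}.$$
\end{defn}

The function $\Phi$ is the moment map, normalized by $\Phi|_F=m_F$. It is a
Morse--Bott function whose critical set is the fixed locus. Exactly one component,
which we call $F_0$, has only positive weights, and $F_0$ is the set where $\Phi$
attains its minimum \cite{at}.

Let $\chi_{\rm irr}$ be the monic factor of $\chi$ that collects, with their
multiplicities, all the roots lying in $\mathbb C\setminus\mathbb Q$.

\begin{thm}\label{thm:exact}
Suppose that $h$ is asymptotically regular. Then:
\begin{description}
\item[i)] For every $s\in\mathbb C$ and $t>0$,
\begin{equation}\label{eqn:exact}
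\mathcal L(s,t)=\chi(s)\int_M e^{s\,\varphi_t}\,d\mu .
\end{equation}
In particular, $\mathcal L(s,\cdot)$ vanishes identically at every root $s$ of
$\chi$, and $\mathcal L(s,t)/\chi(s)$ is positive for every real $s$.
\item[ii)] The polynomial $\chi_{\rm irr}$ divides the Hilbert polynomial of
$(F_0,A|_{F_0})$. Hence $\chi$ has at least $\mathrm{codim}\,F_0$ rational roots,
counted with multiplicity.
\item[iii)] For every $\varpi\in\mathbb Z$, the quotient
$\dim H^0(M,A^{\otimes k})_\varpi/\chi_{\rm irr}(k)$ is a quasi-polynomial in $k$
for $k\gg0$.
\end{description}
\end{thm}

The derivative of (\ref{eqn:exact}) at $t=1$ gives the vanishing of the Futaki
invariant and of its higher analogues \cite{f}, \cite{fos}. The higher derivatives
give infinitely many further conditions. When the fixed points are isolated, they
determine the factorization of $\chi$.

\begin{defn}
Suppose that the fixed points are isolated.
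\begin{enumerate}
\item For a fixed point $p$, let $\iota_p$ be the number of negative weights at
$p$, and let $n_p$ be the sum of their absolute values.
\item The \emph{Newton polygon} of the action is the lower boundary of the convex
hull of the points $(m_p,n_p)\in\mathbb R^2$.
\item For an edge $E$ of the Newton polygon, let $r_E$ be its slope, and let $e_E$
be the order of vanishing at $z=1$ of
$\sum_{p:\,(m_p,n_p)\in E}(-1)^{\iota_p}z^{m_p}$.
\end{enumerate}
\end{defn}

The slopes are positive, because $F_0$ is the only fixed point with $n_p=0$ and the
only one where $m_p$ is minimal.

\begin{thm}\label{thm:weyl}
Suppose that $h$ is asymptotically regular and that the fixed points are isolated.
Then every $e_E$ is finite, and
\begin{equation}\label{eqn:weyl}
\chi(s)=\prod_E\Big(1+\frac{s}{r_E}\Big)^{e_E}.
\end{equation}
In particular $\sum_Ee_E=d$, and the product is the same for all circle actions on
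$(M,A)$ with isolated fixed points.
\end{thm}

As a test case, take $(\mathbb P^1,\mathcal O(1))$ with weights $0$ and $1$. Then
$e^{\varphi_t}=1-\Phi+t\Phi$, and (\ref{eqn:exact}) reads
$$\frac{1-t^{s+1}}{1-t}=(s+1)\int_0^1(1-y+ty)^s\,dy .$$
On $(\mathbb P^d,\mathcal O(1))$ with weights $0,1,\dots,d$, the Newton polygon has
vertices $\big(i,i(i+1)/2\big)$, and (\ref{eqn:weyl}) gives
$\chi(s)=\prod_{i=1}^d(1+s/i)$. On a general flag manifold, (\ref{eqn:exact}) is
Harish-Chandra's formula for the spherical functions of a complex group
\cite[Ch.~IV]{hel}, and (\ref{eqn:weyl}) is Weyl's dimension formula along a ray.

We now turn to rigidity. A \emph{toric fibration} is a bundle
$M=\mathcal P\times_{\mathbb T}Y\to B$. Here $B$ is a projective manifold, $Y$ is a
smooth projective toric variety with torus $\mathbb T$, and $\mathcal P\to B$ is a
holomorphic principal $\mathbb T$-bundle. No symmetry is required of $B$, and no
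special form is required of $h$.

\begin{thm}\label{thm:rigid}
Let $M\to B$ be a toric fibration, and let $h$ be an asymptotically regular metric
on an ample line bundle $A$. Assume that
\begin{equation}\label{eqn:H}
\chi(0)=1\quad\text{and}\quad\chi(s)\neq0\ \text{ for all real } s>0.
\end{equation}
Then $M$ is a fibre product over $B$ of bundles
$\mathbb P(N_0\oplus\dots\oplus N_r)$, where the $N_i$ are flat line bundles. If $B$
is simply connected, then $M$ is the K\"ahler product of $B$, with an
asymptotically regular metric, and of projective spaces with multiples of their
Fubini--Study metrics.

Condition \textup{(\ref{eqn:H})} holds automatically if $h$ is regular, or if
$(M,A)$ admits a circle action with isolated fixed points.
\end{thm}

\begin{cor}\label{cor:ke}
Under the hypotheses of Theorem \ref{thm:weyl},
$$\big(c_1(M)\cdot A^{d-1}\big)^d\ \ge\ 2^d\,d!\,\big(A^d\big)^{d-1}.$$
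If moreover $\omega$ is Einstein, then $c_1(M)^d\ge2^d\,d!$, and $(M,\omega)$ is a
homogeneous flag manifold when $d\le3$.
\end{cor}

The proofs rest on one observation. An asymptotic identity between polynomials in
$k$ is exact, so it may be evaluated far from the semiclassical regime. Theorem
\ref{thm:weyl} comes from the positivity of the integral in (\ref{eqn:exact}) at
negative values of $s$. Theorem \ref{thm:rigid} comes from the value $s=0$, where
certain volume ratios turn out to be Euler characteristics, hence integers.

These results fall short of the full homogeneity problem. We obtain nothing for
manifolds without Hamiltonian Killing fields. For a general circle action we prove
the formulae that homogeneity would imply, but not homogeneity itself.

\section{Proof of Theorem \ref{thm:exact}}

Since $S^1$ preserves $h$ and $\mu$, the weight spaces of $H^0(M,A^{\otimes k})$ are
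mutually orthogonal. Hence $\gamma_{u,k}$ is self-adjoint for $u>0$. By the
definition of $\varphi_t$, every section $\sigma$ satisfies
$$\big|\gamma_{\sqrt t,k}\,\sigma\big|^2
=e^{k\varphi_t}\cdot\big(|\sigma|^2\circ\gamma_{\sqrt t}^{-1}\big).$$
Summing over an orthonormal basis and using (\ref{eqn:lefschetz}), we get for
$k\gg0$
\begin{equation}\label{eqn:hs}
\mathcal L(k,t)=\sum_j\big\|\gamma_{\sqrt t,k}\,\sigma_j\big\|^2
=\int_Me^{k\varphi_t}\cdot\big(\rho_k\circ\gamma_{\sqrt t}^{-1}\big)\,d\mu .
\end{equation}
Set $I(s,t)=\int_Me^{s\varphi_t}\,d\mu$. This is an entire function of $s$.

\begin{lem}\label{lem:analytic}
For each $s\in\mathbb C$, the functions $\mathcal L(s,e^\tau)$ and $I(s,e^\tau)$ are
real analytic in $\tau\in\mathbb R$. Their Taylor coefficients at $\tau=0$, denoted
$L_l(s)$ and $I_l(s)$, are polynomials in $s$.
\end{lem}

\begin{proof}
The function $\mathcal L(s,e^\tau)$ is analytic for real $\tau\ne0$ and meromorphic
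at $\tau=0$. Its Laurent coefficients at $0$ are polynomials in $s$. By
(\ref{eqn:lefschetz}), those of negative order vanish at all large integers, so they
vanish identically.

The metric $\omega$ has constant scalar curvature. Its local potentials therefore
solve a real analytic elliptic equation, and $h$ is real analytic by elliptic
regularity. Hence $\varphi_{e^\tau}(p)$ is jointly analytic in $(\tau,p)$, and
$I(s,e^\tau)$ is analytic because $M$ is compact. Since $\varphi_1=0$, every
$\tau$-derivative of $e^{s\varphi_{e^\tau}}$ at $\tau=0$ is a polynomial in $s$.
\end{proof}

Put $t=e^\tau$ in (\ref{eqn:hs}) and differentiate $l$ times at $\tau=0$. By
(\ref{eqn:ar}), every term in which a derivative falls on $\rho_k$ is
$O(k^{-\infty})$. In the remaining term we may replace $\rho_k$ by $\chi(k)$. Thus
$L_l(k)=\chi(k)\,I_l(k)+O(k^{-\infty})$. A polynomial that tends to zero along the
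integers is zero, so
\begin{equation}\label{eqn:divisible}
L_l(s)=\chi(s)\,I_l(s)\qquad(s\in\mathbb C,\ l\ge0).
\end{equation}
Together with Lemma \ref{lem:analytic}, this proves i).

For $m\in\mathbb Z$, let $R_m=\sum_{F:\,m_F=m}R_F$. Let $s_0\notin\mathbb Q$ be a
root of $\chi$ of multiplicity $e$. By i), for $0\le j<e$ we have
$$0=\partial_s^j\mathcal L(s_0,t)=\sum_m\sum_{i=0}^j\binom ji\,t^{s_0m}(m\log t)^i\,
\partial_s^{j-i}R_m(s_0,t).$$
The functions $t^{s_0m}(\log t)^i$ are linearly independent over $\mathbb C(t)$.
Indeed, the monodromy eigenvalues $e^{2\pi\sqrt{-1}\,s_0m}$ are distinct, and
$\log t$ is transcendental over $\mathbb C(t)$. The terms with $i=0$ therefore give
$\partial_s^jR_m(s_0,\cdot)=0$ for all $m$ and all $j<e$. In other words,
$\chi_{\rm irr}(s)$ divides every $R_m(s,t)$.

For $m=m_{F_0}$ we have $R_m=R_{F_0}$, and $R_{F_0}(s,0)$ is the Hilbert polynomial
of $F_0$. This proves ii).

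Finally, by (\ref{eqn:lefschetz}), $\dim H^0(M,A^{\otimes k})_\varpi$ is the sum
over $m$ of the coefficients of $t^{\varpi-km}$ in the expansions of $R_m(k,t)$ at
$t=0$. The quotient $R_m/\chi_{\rm irr}$ is a polynomial in $s$ whose coefficients
are rational functions of $t$ with poles only at roots of unity. The Taylor
coefficients of such a rational function are eventually quasi-polynomial. This
proves iii). \hfill$\square$

\section{Proof of Theorem \ref{thm:weyl}}

We first show that each fixed point gives a lower bound for $I(s,t)$, whatever the
sign of its term in the fixed point formula.

\begin{lem}\label{lem:lower}
For every fixed point $p$ and every $s\in\mathbb R$, there is $c>0$ such that
$$I(s,t)\ge c\;t^{\,s\,m_p+n_p}\qquad(0<t<1).$$
\end{lem}

\begin{proof}
Choose $S^1$-equivariant holomorphic coordinates $z_a$ at $p$, and an
$S^1$-equivariant holomorphic frame $e^*$ of $A^*$, on a neighbourhood of a closed
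polydisc $D=\{|z_a|\le\epsilon\}$. Write $w_a=w_{p,a}$. Then
$$z_a\circ\gamma_u^{-1}=u^{w_a}z_a,\qquad
\gamma_u^{-1}e^*(z)=u^{m_p}\,e^*(\gamma_u^{-1}z).$$
These identities hold for $|u|=1$. By analytic continuation they also hold for real
$u\le1$, as long as the orbit has not left $D$.

Let $D_t\subseteq D$ be defined by $|z_a|\le\epsilon\,t^{|w_a|/2}$ for all $a$ with
$w_a<0$. Then $\gamma_u^{-1}(D_t)\subseteq D$ for $\sqrt t\le u\le1$. The norm of
$e^*$ is bounded above and below on $D$. Hence $|\varphi_t-m_p\log t|\le C$ on
$D_t$, with $C$ independent of $t$. Since $\mu(D_t)\ge c'\,t^{n_p}$, the Lemma
follows.
\end{proof}

By Theorem \ref{thm:exact} ii), all the roots of $\chi$ are rational. Fix
$s\in\mathbb R$, and let $e\ge0$ be the order of vanishing of $\chi$ at $s$. Set
$$\kappa=\min_p\,(s\,m_p+n_p),\qquad S=\{p:\ s\,m_p+n_p=\kappa\},\qquad
c_j=\sum_{p\in S}(-1)^{\iota_p}m_p^j .$$
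For $w<0$ we have $(1-t^w)^{-1}=-t^{|w|}(1-t^{|w|})^{-1}$. Therefore, for some
$\delta>0$, as $t\to0$,
\begin{equation}\label{eqn:leading}
\partial_s^j\mathcal L(s,t)
=(\log t)^j\sum_p\frac{(-1)^{\iota_p}\,m_p^j\;t^{\,sm_p+n_p}}
{\prod_a\big(1-t^{|w_{p,a}|}\big)}
=(\log t)^j\,t^\kappa\,\big(c_j+O(t^\delta)\big).
\end{equation}

If $j<e$, the left hand side vanishes by (\ref{eqn:exact}), so $c_j=0$. If $j=e$,
it equals $\chi^{(e)}(s)\,I(s,t)$. By Lemma \ref{lem:lower} its absolute value is
then at least $c\,t^\kappa$ for some $c>0$, so $c_e\neq0$. Thus $e$ is exactly the
order of vanishing at $z=1$ of $\sum_{p\in S}(-1)^{\iota_p}z^{m_p}$.

If $s=-r_E$ for an edge $E$, then $S$ consists of the fixed points lying on $E$, and
so $e=e_E$. Otherwise all the points of $S$ have the same $m_p$, so that
$c_e=m_p^e\,c_0$. Then $c_0\ne0$, and $e=0$.

This proves (\ref{eqn:weyl}) up to a constant factor. To find the factor, take
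$s=0$. Then $\kappa=0$, $S=\{F_0\}$ and $c_0=1$. By (\ref{eqn:exact}) and
(\ref{eqn:leading}), $\chi(0)=\lim_{t\to0}\mathcal L(0,t)=1$. \hfill$\square$

\section{Proof of Theorem \ref{thm:rigid}}

We begin with the last assertion. If there is a circle action with isolated fixed
points, then (\ref{eqn:H}) follows from Theorem \ref{thm:weyl}. The regular case
uses the two-point function of \cite{be}, \cite{cgr}.

\begin{lem}
If $h$ is regular, then \textup{(\ref{eqn:H})} holds.
\end{lem}

\begin{proof}
Let $\Pi_k(p,q)$ be the level $k$ Szeg\H{o} kernel. It is holomorphic in $p$ and
antiholomorphic in $q$. For $k,l\gg0$, the kernels $(\Pi_k/\chi(k))^l$ and
$(\Pi_l/\chi(l))^k$ agree on the diagonal, hence everywhere. Fix $p$. Then
$\theta=(|\Pi_k(p,\cdot)|/\chi(k))^{2/k}$ does not depend on $k\gg0$. It takes
values in $[0,1]$ and is positive almost everywhere.

The reproducing property gives $\chi(k)\int_M\theta^k\,d\mu=1$ for $k\gg0$. The
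function $\chi(s)\int_M\theta^s\,d\mu-1$ is holomorphic and of polynomial growth
for $\mathrm{Re}\,s>0$, so it vanishes by Carlson's theorem. Hence $\chi(s)>0$ for
$s>0$, and letting $s\to0$ gives $\chi(0)=1$.
\end{proof}

From now on we assume (\ref{eqn:H}). The torus $\mathbb T$ acts on $M$ along the
fibres, and the action lifts to $A$. After pulling back $h$ by an automorphism, we
may suppose that the compact torus of $\mathbb T$ preserves $h$. We first determine
the fibre $Y$.

\begin{lem}\label{lem:fan}
Let $u$ be an element of the basis dual to the generators of a maximal cone of the
fan of $Y$. Then $u$ is not negative on both generators of any two-dimensional cone
of the fan.
\end{lem}

\begin{proof}
The maximal cone determines a dense open subset $U\subseteq M$, which is the total
space of a direct sum of line bundles over $B$. Give these line bundles Hermitian
metrics. Let $z$ be the fibre coordinate corresponding to the character $u$, so
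that $|z|$ is a function on $U$.

Let $\gamma_t$ be the one-parameter subgroup of $\mathbb T$ that acts on $U$ as
multiplication by $t^{-1}$. Then $F_0$ is the zero section of $U$. We choose the
lift to $A$ with $m_{F_0}=0$. The Morse--Bott function $\Phi$ is nonnegative and
vanishes exactly on $F_0$, so $\Phi\ge c\,\min(1,|z|^2)$ on $U$ for some $c>0$.

The cocycle identity
$\varphi_{tt'}=\varphi_t+\varphi_{t'}\circ\gamma_{\sqrt t}^{-1}$ gives
$t\,\partial_t\varphi_t=\Phi\circ\gamma_{\sqrt t}^{-1}$. Hence, by
(\ref{eqn:exact}),
$$\mathcal E(t):=\int_M\Phi\circ\gamma_{\sqrt t}^{-1}\,d\mu
=t\,\partial_t\,\partial_s\Big(\frac{\mathcal L(s,t)}{\chi(s)}\Big)\Big|_{s=0}.$$
Since $\chi(0)\ne0$, the right hand side has the form $Q_1(t)\log t+Q_2(t)$, with
$Q_1$ and $Q_2$ rational. By dominated convergence, $\mathcal E(t)\to0$ as $t\to0$.
Therefore $Q_1(0)=Q_2(0)=0$, and
\begin{equation}\label{eqn:onelog}
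c\int_U\min\big(1,t\,|z|^2\big)\,d\mu\ \le\ \mathcal E(t)\ =\ O\big(t\,|\log t|\big).
\end{equation}

Suppose that $u$ is negative on both generators of a two-dimensional cone. Then $z$
has poles along two toric divisors that meet transversally. Near a general point of
their intersection they have equations $\zeta_1=0$ and $\zeta_2=0$, and
$|z|\ge c'\,|\zeta_1\zeta_2|^{-1}$. The region
$t^{1/4}<|\zeta_1|,|\zeta_2|<\epsilon$ contributes at least $c''\,t\,(\log t)^2$ to
the integral in (\ref{eqn:onelog}) for small $t$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:fibre}
The variety $Y$ is a product of projective spaces.
\end{prop}

\begin{proof}
Let $r=\dim Y$, and let $C\subseteq Y$ be an invariant curve. It corresponds to a
wall $\langle\nu_2,\dots,\nu_r\rangle$ of the fan. Let $\nu_1$ and $\nu_1'$ be the
remaining generators of the two adjacent maximal cones. Then
$$\nu_1+\nu_1'+b_2\nu_2+\dots+b_r\nu_r=0,$$
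where $b_i$ is the degree on $C$ of the toric divisor of $\nu_i$. Every other toric
divisor has degree $0$ or $1$ on $C$.

Suppose that some $b_i$ is negative, say $b_2<0$. Let
$\langle\nu_1,\nu_2',\nu_3,\dots,\nu_r\rangle$ be the second maximal cone containing
the wall $\langle\nu_1,\nu_3,\dots,\nu_r\rangle$. In its dual basis, let $u$ be the
element dual to $\nu_2'$. Since $Y$ is smooth, $u(\nu_2)=-1$. The relation above
then gives $u(\nu_1')=b_2<0$. As $\nu_1'$ and $\nu_2$ span a cone of the fan, this
contradicts Lemma \ref{lem:fan}.

Thus every toric divisor on $Y$ is nef, and so is every effective divisor. A smooth
projective toric variety with this property is a product of projective spaces
\cite[Prop.~5.3]{fs}.
\end{proof}

By Proposition \ref{prop:fibre}, $M$ is a fibre product over $B$ of projectivized
sums of line bundles. Single out one factor, and let $B'$ be the fibre product of
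the others. Then
$$M=\mathbb P(N_0\oplus\dots\oplus N_r)\longrightarrow B',\qquad
A=\mathcal O(b)\otimes A',$$
where $b\ge1$, the line bundle $A'$ lives on $B'$, and the $N_i$ are pulled back from
$B$. We use the convention that $\mathcal O(1)$ has direct image $\bigoplus N_i$. We
must prove that the real classes $c_1(N_i)$ coincide. We may assume that
$e=\dim B'=d-r$ is positive.

Let $\Delta=\{y\in\mathbb R^{r+1}_{\ge0}:\sum y_i=1\}$, and let $\Delta_j$ be the
facet $y_j=0$. We use the standard Lebesgue measures, for which
\begin{equation}\label{eqn:dirichlet}
\int_\Delta y^a\,dy=\frac{a!}{(|a|+r)!},\qquad
\int_{\Delta_j}y^a\,dy=\frac{a!}{(|a|+r-1)!}\quad(\text{if }a_j=0).
\end{equation}
For $y\in\Delta$, consider the class
$\alpha(y)=\sum_iy_i\,c_1(A'\otimes N_i^{\otimes b})$. It is K\"ahler, since at the
vertices of $\Delta$ it is the class of $A$ on a coordinate section. Let
$$v(y)=\sum_{|J|=e}v_J\,y^J$$
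be the multiple of $\int_{B'}\alpha(y)^e$ with $\int_\Delta v\,dy=1$. Then $v>0$ on
$\Delta$. By the Khovanskii--Teissier inequalities \cite[\S1.6]{laz}, $v^{1/e}$ is
concave on $\Delta$.

\begin{prop}\label{prop:euler}
For $i\ne j$ we have
$$\int_{\Delta_j}y_i\,v(y)\,dy=\chi\big(B',N_i\otimes N_j^{-1}\big).$$
\end{prop}

\begin{proof}
For $\lambda\in\mathbb R^{r+1}$ put $|\lambda|=\sum_i\lambda_i$, and define the
polynomial
$$P(\lambda)=\int_{B'}\exp\Big(\frac{|\lambda|}{b}\,c_1(A')
+\sum_i\lambda_i\,c_1(N_i)\Big)\,\mathrm{Td}(B').$$
The torus $(\mathbb C^*)^{r+1}$ acts on $(M,A)$ through the summands $N_i$. For
$k\gg0$ the higher cohomology of $A^{\otimes k}$ vanishes. Hence each weight
$\lambda\in\mathbb Z_{\ge0}^{r+1}$ with $|\lambda|=bk$ occurs in
$H^0(M,A^{\otimes k})$ with multiplicity $P(\lambda)$, and no other weight occurs.

For every polynomial $g$ on $\mathbb R^{r+1}$ there is a polynomial $\Sigma_g$ such
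that
\begin{equation}\label{eqn:sigma}
\Sigma_g(n/b)=\sum_{\lambda\in\mathbb Z_{\ge0}^{r+1},\ |\lambda|=n}
P(\lambda)\,g(\lambda)\qquad\text{for all integers }n\ge0.
\end{equation}
Clearly $\Sigma_1=\chi$. If $g=\langle\xi,\cdot\rangle^l$ for a general integral
vector $\xi$, then $\Sigma_g=l!\,L_l$ for the circle generated by $\xi$. Such powers
span all polynomials. By (\ref{eqn:divisible}), $\chi$ therefore divides every
$\Sigma_g$.

Given $a\in\mathbb Z_{\ge0}^{r+1}$, take
$g(\lambda)=\prod_i\lambda_i(\lambda_i-1)\cdots(\lambda_i-a_i+1)$. Comparing
(\ref{eqn:sigma}) with a Riemann sum, we see that the polynomial $\Sigma_g/\chi$ has
leading term $(bs)^{|a|}\int_\Delta y^av\,dy$. Also $\Sigma_g(n/b)=0$ for
$0\le n<|a|$, whereas $\chi(n/b)\ne0$ by (\ref{eqn:H}). This accounts for all the
roots of the quotient:
$$\Sigma_g(s)=\chi(s)\cdot bs\,(bs-1)\cdots(bs-|a|+1)\int_\Delta y^a\,v(y)\,dy .$$

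At $s=|a|/b$ the left hand side equals $a!\,P(a)$. Using (\ref{eqn:dirichlet}) and
$e+r=d$, we obtain
\begin{equation}\label{eqn:poly}
P(a)\,\prod_{l=1}^d\big(|a|+l\big)
=\chi\big(|a|/b\big)\sum_{|J|=e}v_J\prod_{q=0}^r(a_q+1)(a_q+2)\cdots(a_q+J_q).
\end{equation}
Both sides are polynomials in $a$, so (\ref{eqn:poly}) holds for all
$a\in\mathbb R^{r+1}$.

Now take $a_i=1$, $a_j=-1$, and all other entries equal to $0$. Then $|a|=0$,
$\chi(0)=1$, and $P(a)=\chi(B',N_i\otimes N_j^{-1})$. The terms with $J_j>0$
vanish, and we are left with
$$\chi\big(B',N_i\otimes N_j^{-1}\big)=\sum_{J:\,J_j=0}v_J\,\frac{(J_i+1)\,J!}{d!}
=\int_{\Delta_j}y_i\,v(y)\,dy .\qedhere$$
\end{proof}

The integrals in Proposition \ref{prop:euler} are positive, and they are integers.
So each of them is at least $1$. Summing over $i\ne j$ gives
$\int_{\Delta_j}v\,dy\ge r$ for every $j$.

Let $y^*\in\Delta$ be a maximum point of $v$. The divergence theorem yields
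$$\int_\Delta d_yv\,(y-y^*)\,dy
=\sum_jy_j^*\int_{\Delta_j}v\,dy-r\int_\Delta v\,dy\ \ge\ 0 .$$
On the other hand, $v^{1/e}$ is concave, so $v$ does not increase along the segments
issuing from $y^*$. The integrand on the left is therefore nonpositive. It must
vanish identically, and so $v$ is constant on $\Delta$.

Let $\beta=c_1(N_i)-c_1(N_j)$, and let $\alpha=\alpha(y)$ for an interior point $y$.
Differentiating $v$ along the edge direction gives
$\int_{B'}\beta\,\alpha^{e-1}=0$. If $e=1$, this says that $\beta=0$. If $e\ge2$, we
also have $\int_{B'}\beta^2\alpha^{e-2}=0$, and $\beta=0$ by the Hodge index
theorem. Since $H^2(B,\mathbb R)$ injects into $H^2(B',\mathbb R)$, the line bundles
$N_i\otimes N_0^{-1}$ are flat on $B$. This proves the first assertion of the
Theorem.

If $B$ is simply connected, flat line bundles are trivial, so $M=B\times Y$. The
identity component of $\mathrm{Aut}(Y)$ is normal in that of $\mathrm{Aut}(M)$. By
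\cite{cal}, $\omega$ is then invariant under one of its maximal compact subgroups.
This subgroup is transitive on $Y$, and its isotropy representation has no nonzero
invariant vector. Hence $\omega$ has no mixed terms. Being closed, it is a product,
and its component on $Y$ is homogeneous. The function $\rho_k$ of a product is the
product of those of the factors, so the metric on $B$ is asymptotically regular.
\hfill$\square$

\medskip

\textit{Proof of Corollary \ref{cor:ke}.} By Theorem \ref{thm:weyl},
$\chi(s)=\prod_{j=1}^d(1+s/r_j)$ with all $r_j>0$. Comparing the first two
coefficients with the Riemann--Roch formula gives
$$\prod_jr_j=\frac{d!}{A^d},\qquad
\frac1d\sum_jr_j=\frac{c_1(M)\cdot A^{d-1}}{2\,A^d}.$$
The inequality between the arithmetic and geometric means proves the first
statement, and shows that $c_1(M)\cdot A^{d-1}>0$. If $\omega$ is Einstein, $c_1(M)$
is therefore a positive multiple of $c_1(A)$. So $M$ is Fano and
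$c_1(M)^d\ge2^d\,d!$.

For $d\le2$ such a Fano manifold is toric. For $d=3$ its degree is at least $48$. By
the classification of Fano threefolds \cite[Ch.~12]{ip}, it is then toric, or the
quadric, or the flag manifold of $\mathbb C^3$. In the toric cases, Theorem
\ref{thm:rigid} with $B$ a point shows that $M$ is a product of projective spaces.
Thus $M$ is always a flag manifold, and $\omega$ is homogeneous by \cite{cal}.
\hfill$\square$

\end{document}
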